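# Laying out bivariate bicycle codes on the two faces of one superconducting chip

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of wiring a quantum error-correcting code in superconducting hardware can be scored by the hardware complexity $C_{\rm hw}$ of Mathews et al. Their layout tool, HAL, needs five tiers and about five bump bonds per coupler for the $[[144,12,12]]$ gross code, giving $C_{\rm hw}=2.12$. A later folded placement gives 2.00. We construct an explicit gross-code layout that uses only the two faces of the qubit chip, has no crossings or routing bump bonds, and fits HAL's default grid with its default margins. It has $C_{\rm hw}<1.35$, within 10% of the lower bound $59/48$ for any nonplanar connectivity graph. We then give two-face layouts for all weight-6 generalized toric codes, which attain the minimum tier, bump and via counts simultaneously. For fixed check polynomials on a rectangular torus, the longest coupler and the required wire clearance are bounded independently of code size. On twisted tori of bounded aspect ratio, the same holds with the mean coupler length in place of the longest.

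## I. Introduction

Codes with local checks in the plane, such as the surface code, are easy to wire but obey $kd^2=O(n)$ [1]. Bivariate bicycle (BB) codes use a few longer connections per qubit to improve $kd^2/n$ by about an order of magnitude at practical sizes [2,3]. On a superconducting device each connection is a physical coupler, so the value of these codes depends on how cheaply the couplers can be routed.

Mathews et al. [4] made this question quantitative with Hardware-Aware Layout (HAL), a heuristic that places and routes codes on a stack of chips. Their 94 BB layouts use between 3 and 11 tiers. Open-boundary tile codes score better at equal efficiency, and they attribute the difference to the periodic boundaries of BB codes.

Later work has improved the placement or changed the code. Xu, Liu and Xu [5] pass a folded placement to HAL, which shortens the gross-code couplers but still needs five tiers. He and Brun [6] pass it placements derived from continuous graph embeddings, and most of their gain also comes from length. Barbell codes [7] and routing codes [8] are designed for simple wiring, and reach $C_{\rm hw}\approx1.65$ and $1.57$–$2.01$, respectively. Reference [8] identifies the boundary connections of the torus as the main obstacle to a two-layer layout.

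Another approach splits the connectivity graph into planar subgraphs [9]. Two subgraphs suffice for weight-6 BB codes [2]. Both must be drawn on the same qubit positions, however, and prescribed positions can force complicated detours [10]. Reference [4] sets this approach aside for that reason and leaves the comparison open.

We show that the qubits can be placed so that both subgraphs have short, well-separated couplers. This improves the gross-code layouts of Refs. [4,5] in all four hardware parameters. It also shows that periodic boundaries need not make hardware complexity grow with code size. All values for our layouts are derived analytically.

Section II fixes the hardware model, and Sec. III outlines the construction. Section IV treats the gross code, and Sec. V treats rectangular and twisted tori. The proofs are in the appendices.

## II. Stackup and hardware complexity

We use the stackup of Ref. [4]. The qubit tier offers one routing layer, on the face of the chip that carries the qubits. Each higher tier has two layers joined by bump bonds and is reached by through-silicon vias (TSVs). The lower layer of the first higher tier is the back face of the qubit chip.

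With the weights and reference values of Ref. [4], the hardware complexity is

$$
C_{\rm hw}=1+\frac14\left(\frac{N_{\rm tier}-1}{4}+\frac{\bar L-1}{9}+\frac{N_{\rm bump}}{4}+\frac{N_{\rm TSV}}{3}\right). \tag{1}
$$

Here $\bar L$ and $N_{\rm TSV}$ are the mean length and mean TSV count of the couplers on higher tiers. The quantity $N_{\rm bump}$ is the mean number of bumps per coupler, maximized over tiers.

Equation (1) does not penalize dense wiring, so we also impose design rules. A layout has *spacing* $a$ and *clearance* $\delta$ if it satisfies the following.

1. **Qubits:** Any two qubits are at least $a$ apart.
2. **Pads:** The open disc of radius $2\delta$ around a qubit is its pad. On every layer, only couplers ending on that qubit enter it.
3. **Couplers:** Points of different couplers in one layer are at least $\delta$ apart, unless both lie in the pad of a shared qubit.

As in HAL, we do not resolve the local wiring at a qubit, including the landing points of its TSVs. Couplers are measured from qubit center to qubit center. Reference [4] expresses $\bar L$ in units of the shortest coupler. We use the unit $a$, which can only increase our scores.

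In a *grid drawing*, the qubits are points of a unit square grid and the couplers are grid paths. Couplers in one layer share no grid point except a common end, and each avoids the $3\times3$ block of points around every qubit on which it does not end. A grid drawing has clearance 1, even in the maximum norm. If one unit equals two HAL cells, it respects HAL's default edge margin and node size, both of one cell.

**Lower bound.** A nonplanar graph needs a higher tier, and every coupler there uses at least two TSVs. Hence

$$
C_{\rm hw}\ \ge\ \frac{59}{48}+\frac{N_{\rm tier}-2}{16}+\frac{N_{\rm bump}}{16}+\frac{\bar L-1}{36}\ \ge\ \frac{59}{48}\approx1.229. \tag{2}
$$

This applies to every weight-6 BB code. Its graph has three edges per vertex, whereas a planar bipartite graph has fewer than two.

A *two-face layout* routes each coupler entirely on one face of the qubit chip. It has $N_{\rm tier}=2$, $N_{\rm bump}=0$ and $N_{\rm TSV}=2$. All three values are minimal, and

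$$
C_{\rm hw}=\frac{59}{48}+\frac{\bar L-1}{36}. \tag{3}
$$

## III. Layout algorithm

Let $\Lambda\subset\mathbb Z^2$ be a lattice of rank two. A BB code has data qubits $\mathsf L,\mathsf R$ and check qubits $\mathsf X,\mathsf Z$ at each site $z\in\mathbb Z^2/\Lambda$. Its check matrices are $H_X=[A|B]$ and $H_Z=[B^T|A^T]$. Each exponent vector $\alpha$ of $A$ and $\beta$ of $B$ gives the couplers

$$
\mathsf X_z\mathsf L_{z+\alpha},\qquad \mathsf R_z\mathsf Z_{z+\alpha},\qquad \mathsf X_z\mathsf R_{z+\beta},\qquad \mathsf L_z\mathsf Z_{z+\beta}. \tag{4}
$$

We consider the weight-6 codes with

$$
A=x^p+y^q+y^{q+1},\qquad B=y^s+x^r+x^{r+1}. \tag{5}
$$

Multiplying a check polynomial by a monomial only relabels qubits. Equation (5) therefore covers all generalized toric codes of Ref. [3], whose polynomials are $1+x$ and $1+y$, each with one further monomial. In particular, it covers all 94 BB codes of Ref. [4]. We define their *range* as the positive integer

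$$
K=\tfrac12+\max\left\{|r+\tfrac12|,\ |p-r-\tfrac12|,\ |q+\tfrac12|,\ |q+s+\tfrac12|\right\}. \tag{6}
$$

The construction has three steps.

1. **Split.** Every coupler lies within a row or a column of the torus. The couplers of one row or column form a closed ladder, consisting of two rails joined by rungs. Rows go on the qubit face and columns on the back face.
2. **Route.** Each ladder is drawn without crossings in a narrow strip. A qubit's vertical coordinate fixes its position across its row strip, and its horizontal coordinate fixes its position across its column strip. The two requirements therefore do not conflict.
3. **Close.** On a rectangular torus, each strip is bent into a racetrack within its own layer. On a twisted torus, we interleave the strips with their images under a half-turn and cut out a triangle. Its sides can then be closed by nested arcs.

The ladders are the wheel graphs of Bravyi et al. [2]. Assigning one coordinate to each subgraph is an idea from simultaneous graph embedding [11]. Interleaving the two halves of a ring is standard for torus networks [12] and has been applied to BB placements [5,13]. Within the strips we use river routing [14,15], and the twisted case uses the classical fact that a torus modulo a half-turn is a sphere. Our contribution is a joint placement and routing that keeps both layers free of crossings while bounding length and clearance.

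## IV. Layout example: the gross code

The gross code has $A=x^3+y+y^2$ and $B=y^3+x+x^2$ on $\mathbb Z_{12}\times\mathbb Z_6$. After a change of coordinates, its graph consists of two $12\times12$ toroidal grids joined by axis-parallel rungs of span three. Appendix A uses this form to give coordinates for all 288 qubits and 864 couplers.

**Theorem 1.** *The gross code has a two-face grid drawing on $243\times243$ grid points. The qubits lie on a square lattice of spacing $a=10\sqrt2$. Each face carries 432 couplers, of mean length $224/3$ and maximum length $150$. Hence $\bar L<5.28$ and $C_{\rm hw}<1.349$.*

At two cells per unit, the drawing fits HAL's default grid size of 500. Table I compares it with earlier layouts.

| Gross-code layout | Tiers | Length | Bumps | TSVs | $C_{\rm hw}$ |
|---|---|---|---|---|---|
| HAL, square placement [4] | 5 | 11.08 | 5.06 | 3.27 | 2.12 |
| HAL, folded placement [5] | 5 | 7.09 | 5.14 | 3.06 | 2.00 |
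| **Theorem 1** | **2** | **5.28** | **0** | **2** | **1.35** |
| Lower bound, Eq. (2) | 2 | 1 | 0 | 2 | 1.229 |

TABLE I. Hardware parameters of the gross code. The score in the second row is Eq. (1) evaluated on the parameters reported in Ref. [5].

**Comparison with other layouts.** The value 1.35 is lower than every entry in the database of Ref. [4] except the surface code. The smallest of those entries is 1.39, for a code with $kd^2/n=2$, and the tile codes lie between 1.53 and 1.96. It is also lower than the values quoted above for barbell and routing codes.

We do not have a numerical gross-code value from Ref. [6], which retains HAL's router. Equation (2) gives a comparison that does not depend on placement. Any layout with $N_{\rm bump}\ge2$, or with $N_{\rm tier}\ge3$ and $N_{\rm bump}\ge1$, has $C_{\rm hw}\ge65/48>1.354$, however short its couplers are. Every BB layout in Ref. [4], even the smallest, has at least three tiers and $N_{\rm bump}\ge2.33$.

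**Dependence on conventions.** Our shortest coupler has length 38, so the literal normalization of Ref. [4] gives $C_{\rm hw}<1.26$. The smaller unit $10\delta$ gives $C_{\rm hw}<1.41$.

HAL draws only straight couplers on the qubit tier. If bends are forbidden there, the row couplers can move unchanged to the upper layer of the higher tier, at two bumps each. Then $N_{\rm bump}=1$ and, in the unit $a$, $C_{\rm hw}<1.42$.

**Cost of the construction.** The layout has no nearest-neighbor couplers, so the lower value of $\bar L$ does not imply less wire in total. Most of the gain comes from removing three tiers and all routing bumps. Even so, the longest coupler measures $10.61a$, which is below the higher-tier mean of 11.08 in Ref. [4].

## V. Laying out many codes

**Rectangular tori.** Racetracks bound the length of every coupler, including those that cross a periodic boundary.

**Theorem 2.** *Every code of the form (5) on $\mathbb Z_\ell\times\mathbb Z_m$ has a two-face layout with spacing $a$ and clearance at least $a/(6K+15)$. The layout fits in a rectangle of size $3(\ell+1)a\times3(m+1)a$. Every coupler is shorter than $36Ka$, and*

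$$
\bar L\le 8K\left(1+\frac2m\right).
$$

The proof is in Apps. B and C. For fixed polynomials, $C_{\rm hw}$ stays bounded as the torus grows, under one fixed design rule. Reference [4] observed such size independence for open-boundary tile codes, and Theorem 2 establishes it for periodic codes.

As an example, the $[[288,12,18]]$ two-gross code has $A=x^3+y^2+y^7$ and $B=y^3+x+x^2$ on $\mathbb Z_{12}\times\mathbb Z_{12}$ [2]. The automorphism $y\mapsto y^7$ gives $(p,q,r,s)=(3,1,1,-3)$, so $K=2$. The sharper estimate in App. C yields $\bar L<16.1$ and $C_{\rm hw}<1.65$. HAL obtains 2.24 with five tiers. Our layout has clearance about $a/27$, which needs a finer grid than HAL's default. Unlike Table I, this comparison is therefore not at equal resolution.

**Twisted tori.** On a twisted torus, a row can wind several times before it closes, so the racetrack construction does not apply. Let $\lambda_1,\lambda_2$ be a shortest basis of $\Lambda$, and set $\kappa=|\lambda_2|/|\lambda_1|\ge1$.

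**Theorem 3.** *Every code of the form (5), for any $\Lambda$, has a two-face layout with spacing $a$, clearance $a/(6K+26)$, area $O(\kappa na^2)$ and*

$$
\bar L=O(K\kappa).
$$

*The implied constants are absolute. The same bound holds for the mean length of all couplers.*

The proof is in App. D. The ratio $\kappa$ can be much smaller than the aspect ratio of the qubit array, which defines the "narrow" codes of Ref. [4]. For example, the periods $(0,M^2+1)$ and $(1,M)$ describe an array one site wide. They generate the same lattice as $(1,M)$ and $(M,-1)$, so $\kappa=1$.

Theorem 3 minimizes the tier, bump and TSV counts for all 94 BB codes of Ref. [4], at the stated clearance. We have not optimized its length constant, and we do not claim a lower total score for each of those finite instances. Individual couplers in this construction may be as long as the chip.

## VI. Outlook

The two planar subgraphs of a weight-6 generalized toric code can be realized on shared qubit positions, with controlled lengths and clearances. For the gross code this removes all additional routing chips and brings the hardware complexity within 10% of the optimum.

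Three questions remain open. First, we do not know whether twisted tori admit two-face layouts with bounded maximum coupler length. Second, the construction relies on the ladder structure, so it does not replace HAL for higher-weight, radial or Tanner codes. Third, our layouts contain long parallel traces, including on the qubit face. Their crosstalk and the true size of the qubits lie outside Eq. (1) and need a device-level study.

## Appendix A: Layout of the gross code

### 1. Connectivity graph

The map $\varphi(i,j)=(i,\,3i-2j)$ is an isomorphism from $\mathbb Z_{12}\times\mathbb Z_6$ onto the points of $\mathbb Z_{12}^2$ with even coordinate sum. Assign $\mathsf X_z,\mathsf L_z,\mathsf R_z,\mathsf Z_z$ to the points

$$
\varphi(z),\qquad \varphi(z)+(0,3),\qquad \varphi(z)+(-1,6),\qquad \varphi(z)+(-1,9),
$$

respectively. Each even point holds an $\mathsf X$ and a $\mathsf Z$, and each odd point holds an $\mathsf L$ and an $\mathsf R$.

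By Eq. (4), the terms $x^3,y,y^2$ of $A$ give displacements $(3,0),(0,1),(0,-1)$ from $\mathsf X$ to $\mathsf L$ and from $\mathsf R$ to $\mathsf Z$. The terms $y^3,x,x^2$ of $B$ give $(-1,0),(0,-3),(1,0)$ from $\mathsf X$ to $\mathsf R$ and from $\mathsf L$ to $\mathsf Z$.

Name the two qubits at $(i,j)\in\mathbb Z_{12}^2$ *inner* and *outer* as follows.

| Parity of $(i,j)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| Inner qubit $I_{i,j}$ | $\mathsf X$ | $\mathsf R$ | $\mathsf L$ | $\mathsf Z$ |
| Outer qubit $O_{i,j}$ | $\mathsf Z$ | $\mathsf L$ | $\mathsf R$ | $\mathsf X$ |

The unit displacements join neighboring inner qubits and neighboring outer qubits. The remaining couplers are the rungs

$$
O_{i,j}\,I_{i-3(-1)^j,\;j}\qquad\text{and}\qquad O_{i,j}\,I_{i,\;j+3(-1)^i}. \tag{A1}
$$

Each row and each column thus consists of two 12-cycles and 12 rungs.

### 2. Placement phase

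For a ring of length $\ell$, define the interleaving permutation

$$
u_\ell(i)=\begin{cases}2i,&0\le i<\ell/2,\\ 2\ell-1-2i,&\ell/2\le i<\ell.\end{cases} \tag{A2}
$$

With $u=u_{12}$ and $\sigma_{ij}=(-1)^{u(i)+u(j)}$, place the qubits at

$$
I_{i,j}=20\,\big(u(i),u(j)\big),\qquad O_{i,j}=I_{i,j}+\sigma_{ij}\,(10,10). \tag{A3}
$$

Two outer qubits could coincide only if their signs were opposite and their inner qubits differed by $\pm(20,20)$. That difference preserves the sign, so all positions are distinct. They lie on the square lattice generated by $(10,\pm10)$.

### 3. Routing phase

Fix a row $j$, drop that index, and translate its inner qubits to the horizontal axis. For $\rho=2,\dots,8$, let *lane* $\rho$ be the rectangle of points at maximum-norm distance $\rho$ from the segment $[-3,223]\times\{0\}$. Introduce local coordinates

$$
(t,\rho)_i=I_i+\sigma_i\,(t,\rho),
$$

so that $I_i=(0,0)_i$ and $O_i=(10,10)_i$. The point $(t,\rho)_i$ lies on lane $\rho$ whenever $|t|\le\rho+3$, which holds for every lane point named below. Increasing $t$ moves clockwise.

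The points $(0,\rho)_i$ occur in cyclic order around the lane. The order is clockwise for $j\le5$. For $j\ge6$, we relabel $i\mapsto-i$ to make it clockwise. Ten of the gaps between consecutive points have length 40. The two gaps containing the turns are opposite each other and have length $26+4\rho$. The perimeter of the lane is therefore $452+8\rho$.

The rungs are now $O_iI_{i+3}$ (type $+$) or $O_iI_{i-3}$ (type $-$). By Eq. (A1), the type alternates within $j=0,\dots,5$ and within $j=6,\dots,11$. There are six rows of each type.

**Inner rail.** The coupler $I_iI_{i+1}$ passes through $(0,0)_i$, $(1,0)_i$ and $(1,2)_i$. It follows lane 2 clockwise to $(-1,2)_{i+1}$, and ends through $(-1,0)_{i+1}$ and $(0,0)_{i+1}$.

**Outer rail.** The coupler $O_iO_{i+1}$ passes through $(10,10)_i$, $(11,10)_i$ and $(11,8)_i$. It follows lane 8 clockwise to $(9,8)_{i+1}$, and ends through $(9,10)_{i+1}$ and $(10,10)_{i+1}$.

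**Rungs.** The rung from $O_i$ runs straight to $(10,7)_i$. It then follows the arcs of Table II in order, with a unit step inward between consecutive arcs. From the end of the last arc it runs straight to its inner qubit.

| Lane | Type $+$, clockwise | Total | Type $-$, counterclockwise | Total |
|---|---|---|---|---|
| 7 | $(10,7)_i\to(2,7)_{i+1}$ | 412 | $(10,7)_i\to(0,7)_i$ | 120 |
| 6 | $(2,6)_{i+1}\to(1,6)_{i+2}$ | 488 | $(0,6)_i\to(1,6)_{i-1}$ | 488 |
| 5 | $(1,5)_{i+2}\to(0,5)_{i+3}$ | 480 | $(1,5)_{i-1}\to(2,5)_{i-2}$ | 480 |
| 4 | unused | 0 | $(2,4)_{i-2}\to(3,4)_{i-3}$ | 472 |
| 3 | unused | 0 | $(3,3)_{i-3}\to(0,3)_{i-3}$ | 36 |

TABLE II. Arcs of the rung that starts at $O_i$. Each total is the combined length of the 12 arcs on that lane.

### 4. Design rules

On each lane the 12 arcs are vertex-disjoint, because each stops at least one unit before the next begins. Unit steps between lanes add no grid points.

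The first segment of a rung crosses lane 8 at $t=10$, which the outer rail leaves free. The last segment crosses lane 2 at $t=0$, which the inner rail leaves free. In type $+$ it also crosses the unused lanes 4 and 3.

Every other grid point of a coupler lies in the $3\times3$ block of one of its own qubits. Within that block, the three couplers use different values of $t$ and meet only at the qubit.

The lanes avoid all blocks. Indeed, the inner blocks of this row lie within maximum-norm distance 1 of the central segment, and all other blocks lie at vertical distance at least 9 from it. Lanes of different rows are disjoint because the rows are 20 apart. The rows therefore form a grid drawing.

Equation (A3) is symmetric under exchanging the two coordinates, so the same construction draws the columns on the back face. By Eq. (A1), there are again six of each type. All coordinates lie in $[-11,231]$.

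### 5. Lengths

Each rail coupler is 4 units longer than the corresponding gap on its lane. The two rails therefore total $468+48=516$ and $516+48=564$.

Each rung has inward segments of combined length 10. With Table II, the rungs total 1500 in type $+$ and 1716 in type $-$. The mean length on either face is

$$
\frac{516+564+\tfrac12(1500+1716)}{36}=\frac{224}{3}.
$$

A rung passes at most one turn. The longest coupler is a type $-$ rung that turns on lane 6, of length $10+10+49+39+39+3=150$. The shortest is an inner-rail coupler at a turn, of length $34+4=38$. Dividing the mean by $10\sqrt2$ and applying Eq. (3) proves Theorem 1. ∎

## Appendix B: Routing a ladder in a strip

### 1. River routing

The following is the classical river-routing criterion [14,15]. We include a proof because we need it for periodic terminals.

**Lemma 1.** *Let $(b_\nu)$ and $(c_\nu)$, $\nu\in\mathbb Z$, be strictly increasing integer sequences. Suppose an integer $t\ge1$ satisfies $b_{\nu+t}\ge c_\nu+t$ and $c_{\nu+t}\ge b_\nu+t$ for all $\nu$. Then there are vertex-disjoint monotone grid paths from $(b_\nu,0)$ to $(c_\nu,t+1)$, with horizontal steps only at heights $1,\dots,t$. The paths are periodic if the terminals are.*

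*Proof.* For $0\le j\le t$, set

$$
x_\nu^j=\operatorname{median}\big(b_{\nu-j}+j,\ c_\nu,\ b_{\nu+j}-j\big).
$$

The first and third arguments bound an interval. It equals $\{b_\nu\}$ at $j=0$, grows with $j$, and contains $c_\nu$ at $j=t$. Thus $x_\nu^j$ moves monotonically from $b_\nu$ to $c_\nu$.

Let path $\nu$ run from $x_\nu^{j-1}$ to $x_\nu^j$ at height $j$. For $j',j''\in\{j-1,j\}$, each argument of $x_{\nu+1}^{j''}$ exceeds the corresponding argument of $x_\nu^{j'}$ by at least 1. The same then holds for the medians, so the paths are disjoint at every height. The formula preserves periodicity. ∎

### 2. One ladder

The ladder with parameters $(p,r)$ has vertices $v^1_i,\dots,v^4_i$ for $i\in\mathbb Z$. Its rail edges join $v^1_i$ to $v^2_{i+r}$ and $v^2_{i+r+1}$, and join $v^3_i$ to $v^4_{i+r}$ and $v^4_{i+r+1}$. Its rungs are $v^1_iv^3_{i+p}$ and $v^2_iv^4_{i+p}$.

By Eqs. (4) and (5), a row of the code on $\mathbb Z^2$ is this ladder with $(v^1,\dots,v^4)=(\mathsf X,\mathsf R,\mathsf L,\mathsf Z)$. A column is the ladder with parameters $(s,-q-1)$ and order $(\mathsf L,\mathsf X,\mathsf Z,\mathsf R)$. By Eq. (6), the parameters of either ladder satisfy

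$$
|r+\tfrac12|\le K-\tfrac12,\qquad |p-r-\tfrac12|\le K-\tfrac12. \tag{B1}
$$

From now on we use the grid $(\mathbb Z+\frac12)^2$. Fix an integer $g\ge3K+6$, and define

$$
h=3g+3,\qquad \eta_k=\tfrac32+(k-1)g\quad(k=1,\dots,4).
$$

**Lemma 2.** *Let $P\in\{2h,4h\}$. Let $o_k\in\mathbb Z+\frac12$ satisfy $|o_1-o_2|=|o_3-o_4|=2g$ and $|o_2-o_3|=3g$. A ladder obeying Eq. (B1) has a $P$-periodic grid drawing with $v^k_i$ at $(iP+o_k,\eta_k)$. The drawing and its $3\times3$ blocks lie in the strip $0<y<h$. The six couplers of one period have total length at most $(8K-4)P+9h$, and each has length at most $(2K-1)P+7g$.*

*Proof.* On levels 2 and 3, extend the position formula to half-integer indices. Each new point is a feed-through, which a rung crosses by a vertical segment of length 2. Send $v^1_iv^3_{i+p}$ through $v^2_{i+r+1/2}$, and send $v^2_iv^4_{i+p}$ through $v^3_{i+p-r-1/2}$.

The couplers now split into pieces in the three channels between consecutive levels:

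$$
\begin{aligned}
v^1_i&\ \to\ v^2_{i+r},\ v^2_{i+r+1/2},\ v^2_{i+r+1} &&(i\in\mathbb Z),\\
v^2_i&\ \to\ v^3_{i+p-r-1/2} &&(i\in\tfrac12\mathbb Z),\\
v^3_{i-r-1},\ v^3_{i-r-1/2},\ v^3_{i-r}&\ \to\ v^4_i &&(i\in\mathbb Z).
\end{aligned}
$$

At a qubit, each piece receives a terminal on the side of the block that faces its channel. The rung takes the middle point. The two rail edges take the corners, in the left-to-right order of their other ends, and reach them by one horizontal and one vertical step. In each channel the terminals are then matched in order.

Each piece changes the index by some $\mu$ with $|\mu|\le K$, so its terminals are horizontally at most $KP+3g+2$ apart. Put $t=3K+3\le g-3$. A channel has at most three pieces per period, so advancing by $t$ terminals advances by at least $(K+1)P$. Since $P\ge3g+2+t$, Lemma 1 applies. Each channel has $g-3$ grid rows between the blocks, and any rows beyond the first $t$ are crossed vertically. This gives the grid drawing.

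By Eq. (B1), the eight pieces of one period satisfy

$$
\sum|\mu|=6\,|r+\tfrac12|+2\,|p-r-\tfrac12|\le8K-4. \tag{B2}
$$

The offsets add at most $18g$ to their total length. Vertical travel adds $8g$, and the steps to corner terminals add at most 16. The total bound follows from $26g+16\le9h$.

A single rung has length at most $(2K-1)P+7g$. A rail edge has length at most $KP+3g+4$, which is smaller. ∎

### 3. Shared qubit positions

Within the square $[0,h]^2$, place

$$
w_{\mathsf X}=(\eta_2,\eta_1),\quad w_{\mathsf R}=(\eta_4,\eta_2),\quad w_{\mathsf L}=(\eta_1,\eta_3),\quad w_{\mathsf Z}=(\eta_3,\eta_4). \tag{B3}
$$

From bottom to top, these points have the order of a row ladder. From left to right, they have the order of a column ladder. In both cases the other coordinate, or its negative, satisfies the offset conditions of Lemma 2. The set of four points is invariant under the half-turn of the square.

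**Lemma 3.** *Place this pattern in any set of black squares of a checkerboard with squares of side $h$. Then any two points differ by at least $2g$ in some coordinate, and their distance is at least $\min\{\sqrt5\,g,\ 2g+3\}$.*

*Proof.* Within the pattern, each nonzero difference has one coordinate of magnitude $g$ and one of magnitude $2g$ or $3g$. Points in squares that touch at a corner therefore differ by at least $h-g=2g+3$ in some coordinate. All other pairs of black squares are at least $h$ apart in some coordinate. ∎

## Appendix C: Rectangular tori

**Placement.** Take $g=3K+6$ and $P=4h$. Place the qubit of type $\tau$ at site $(i,j)$ at

$$
2h\,\big(u_\ell(i),u_m(j)\big)+(-1)^{u_\ell(i)+u_m(j)}\,w_\tau. \tag{C1}
$$

The sites occupy distinct black squares, so Lemma 3 gives spacing $a=\min\{\sqrt5\,g,\,2g+3\}$. Thus $a\le6K+15$. Since $g\ge9$, we also have $h\le\frac32a$.

**Routing.** For row $j$, put $\epsilon=(-1)^{u_m(j)}$. Apply Lemma 2 with offsets equal to $\epsilon$ times the first coordinates in Eq. (B3). Keep the $\ell$ periods with $-h\le x\le(4\ell-1)h$. Cut them at $x=(2\ell-1)h$, and rotate the right half by a half-turn about $((2\ell-1)h,0)$.

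For $i\ge\ell/2$, the rotation sends

$$
(4hi+o_k,\ \eta_k)\ \mapsto\ \big(2h(2\ell-1-2i)-o_k,\ -\eta_k\big).
$$

At each end of the resulting band, a severed coupler at height $y$ must continue at height $-y$. Join the two ends by a path that runs outward by $y$, vertically by $2y$, and back by $y$. These turns are nested, disjoint, and follow the grid. Each is shorter than $4h$. They avoid all blocks, which lie strictly between the two ends.

Multiply the vertical coordinate by $\epsilon$ and translate it by $2hu_m(j)$. The qubits now have the positions in Eq. (C1). Different rows, including their blocks, occupy disjoint bands, so the rows form a grid drawing. The columns are drawn on the other face with the coordinates exchanged. The layout fits in a rectangle of size $2h(\ell+1)\times2h(m+1)$.

**Lengths.** Before the cut, all terminals of index $i\in\frac12\mathbb Z$ lie at horizontal distance less than $h$ from $4hi$. A monotone piece with index change $\mu$ therefore crosses exactly $2|\mu|$ of the lines $x\in h+2h\mathbb Z$. Both cuts are such lines.

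These lines alternate between two classes modulo $P$. A piece crosses at most $\lceil|\mu|\rceil$ lines of either class, and only four pieces per period have noninteger $\mu$. By Eq. (B2) and periodicity, each cut is crossed at most $8K-2$ times. The $6m$ couplers of a column thus satisfy

$$
\bar L\le\frac ha\left(\frac{32K-7}{6}+\frac{32K-8}{3m}\right)\le8K\left(1+\frac2m\right). \tag{C2}
$$

A single coupler has $\sum|\mu|\le2K-1$, so it makes at most $2(2K-1)$ turns. Its length is at most $12(2K-1)h+7g<24Kh\le36Ka$. This proves Theorem 2. ∎

For the two-gross code, $K=2$, $g=12$, $h=39$, $a=12\sqrt5$ and $m=12$. Equation (C2) gives $\bar L<16.1$, and Eq. (3) gives $C_{\rm hw}<1.65$.

## Appendix D: Twisted tori

### 1. Interleaving with a half-turn

Take $g=3K+13$ and $P=2h$. Place the qubits of the code on $\mathbb Z^2$ at $2h(i,j)+w_\tau$, and draw all rows and columns using Lemma 2. Call this doubly periodic drawing $D$.

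The row couplers and blocks of $D$ lie in the strips $2hj<y<2hj+h$. Those of its half-turn image $-D$ lie in the complementary strips. The same holds for columns, so $D\cup(-D)$ is a grid drawing on each face. Its qubits satisfy Lemma 3.

This drawing is invariant under the group

$$
\Gamma=\{z\mapsto\pm z+2h\lambda:\ \lambda\in\Lambda\}.
$$

The $\Gamma$-orbits of its qubits and couplers correspond one-to-one to the qubits and couplers of the finite code.

Choose the signs of the shortest basis so that $0\le\lambda_1\cdot\lambda_2\le|\lambda_1|^2/2$. The triangle $\Delta$ with vertices $0$, $2h\lambda_1$ and $2h\lambda_2$ then has no obtuse angle. Its images under $\Gamma$ tile the plane, with one tile per group element. Adjacent tiles are exchanged by the half-turn about the midpoint of their common side.

The tile boundaries form three families of parallel lines. The two larger angles of $\Delta$ lie between $45^\circ$ and $90^\circ$, so lines in one family are at least $\sqrt2\,h|\lambda_1|>g$ apart.

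### 2. Moving the pads off the tile boundaries

Consider the disc of radius $g/3$ around a qubit $Q$. It meets the $g/12$-neighborhood of at most one line from each family. Each such neighborhood covers an area of at most $g^2/9$ in the disc, whose own area is $\pi g^2/9$. Since $\pi>3$, some displacement $e_Q$ with $|e_Q|\le g/3$ puts $Q+e_Q$ at least $g/12\ge4/3$ from every line.

Choose $e_Q$ for one qubit in each orbit, and extend the choice by $\Gamma$. Define

$$
\Phi(z)=z+\left(1-\frac{\|z-Q\|_\infty}{g}\right)e_Q\qquad\text{for }\|z-Q\|_\infty\le g,
$$

and $\Phi(z)=z$ outside these squares. By Lemma 3, the squares have disjoint interiors.

The map $\Phi-\mathrm{id}$ is $\frac13$-Lipschitz. Hence $\Phi$ is a homeomorphism that scales all distances by factors between $\frac23$ and $\frac43$. It commutes with $\Gamma$ and is affine on every unit grid edge. It also fixes the tile vertices, which lie outside all the squares, so no coupler passes through a tile vertex.

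The image drawing has spacing $a=4g/3$ and clearance $\delta=2/3$. To check rule 2, note that a coupler at distance at least 2 from a qubit stays at distance at least $4/3$. For rule 3, two points on different couplers that end up closer than $2/3$ were originally closer than 1. They were therefore less than 1 from a shared qubit, and their images lie in its pad. No pad meets a tile boundary.

### 3. Closing the triangle

Choose one lift of each coupler. Cut it at the images of grid points and where it crosses tile boundaries. Assign each resulting segment to a closed tile that contains it, and move it into $\Delta$ by the corresponding element of $\Gamma$.

Consecutive segments either still meet, or end at two points of one side of $\Delta$ that are symmetric about its midpoint. In the second case, join the two points by a semicircle outside $\Delta$, centered on that midpoint. Delete any loop that a coupler forms with itself.

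Inside $\Delta$, the design rules are inherited from the plane. The endpoints of the semicircles lie outside all pads, so each is at least $\delta$ from every point of another coupler in $\Delta$. Semicircles on one side are concentric, and those of different couplers are therefore at least $\delta$ apart.

It remains to compare a semicircle with the rest of the layout. Fix a side, and let $H$ be the closed half-plane that is bounded by its line and contains $\Delta$. Because $\Delta$ has no obtuse angle, the semicircles on the other two sides also lie in $H$. For any point of $H$, the nearest point of a semicircle on the fixed side is one of its endpoints.

One application of this fact separates that semicircle from the qubits and the other couplers in $\Delta$. Two applications separate semicircles of different couplers on different sides. All three design rules therefore hold.

### 4. Length and area

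Each face carries $6N$ couplers, where

$$
N=\frac n2=|\det(\lambda_1,\lambda_2)|\ge\frac{\sqrt3}{2}\,|\lambda_1||\lambda_2|.
$$

By Lemma 2 and the Lipschitz bound on $\Phi$, their parts inside $\Delta$ have total length $O(KhN)$.

A side of length $S$ has a preimage under $\Phi$ of length at most $3S/2$, which meets $O(S)$ unit grid edges. The side therefore carries $O(S)$ semicircles, each of length at most $\pi S/2$. Since $S=O(h|\lambda_2|)$, all semicircles together have length

$$
O(h^2|\lambda_2|^2)=O(h^2\kappa N).
$$

Dividing by $6Na$, and using $h/a=O(1)$ and $h=O(K)$, gives mean length $O(K\kappa)$ on each face. The layout lies in a disc of radius $O(h|\lambda_2|)$, which has area $O(\kappa na^2)$. This proves Theorem 3. ∎

## References

[1] S. Bravyi, D. Poulin, and B. Terhal, Tradeoffs for reliable quantum information storage in 2D systems, Phys. Rev. Lett. **104**, 050503 (2010).

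[2] S. Bravyi, A. W. Cross, J. M. Gambetta, D. Maslov, P. Rall, and T. J. Yoder, High-threshold and low-overhead fault-tolerant quantum memory, Nature **627**, 778 (2024).

[3] Z. Liang, K. Liu, H. Song, and Y.-A. Chen, Generalized toric codes on twisted tori for quantum error correction, arXiv:2503.03827.

[4] M. Mathews, L. Pahl, D. Pahl, V. L. Addala, C. Tang, W. D. Oliver, and J. A. Grover, Placing and routing quantum LDPC codes in multilayer superconducting hardware, npj Quantum Inf. **12**, 114 (2026). Values are quoted from arXiv:2507.23011.

[5] C.-Y. Xu, Z.-C. Liu, and Y. Xu, Topological codes from space groups: A route beyond translation invariance, arXiv:2606.20548.

[6] Y. He and T. A. Brun, Laying out quantum error-correcting codes across hardware platforms, arXiv:2611.33389.

[7] S. H. Choe et al., Barbell codes: qLDPC codes for superconducting quantum hardware, arXiv:2606.06062.

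[8] J. Zhang et al., Routing codes: High-rate quantum LDPC codes with short, parallel non-local connectivity, arXiv:2606.25330.

[9] M. A. Tremblay, N. Delfosse, and M. E. Beverland, Constant-overhead quantum error correction with thin planar connectivity, Phys. Rev. Lett. **129**, 050504 (2022).

[10] J. Pach and R. Wenger, Embedding planar graphs at fixed vertex locations, Graphs Combin. **17**, 717 (2001).

[11] P. Brass et al., On simultaneous planar graph embeddings, Comput. Geom. **36**, 117 (2007).

[12] W. J. Dally and C. L. Seitz, The torus routing chip, Distrib. Comput. **1**, 187 (1986).

[13] C. Poole, T. M. Graham, M. A. Perlin, M. Otten, and M. Saffman, Architecture for fast implementation of qLDPC codes with optimized Rydberg gates, arXiv:2404.18809.

[14] D. Dolev, K. Karplus, A. Siegel, A. Strong, and J. D. Ullman, Optimal wiring between rectangles, in *Proc. 13th ACM Symposium on Theory of Computing* (1981), p. 312.

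[15] C. E. Leiserson and R. Y. Pinter, Optimal placement for river routing, SIAM J. Comput. **12**, 447 (1983).
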